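\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cR}{\mathcal R}\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}\newcommand{\hm}{\overline{h_-}}\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\var}{var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{as}{Assumption}
\numberwithin{equation}{section}
\title{Sharp Moment Conditions for Renewal Times of Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

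\begin{document}
\maketitle

\begin{abstract}
We determine how fast the weight function $h$ of a Hawkes process must decay for the process to split, at lattice times, into i.i.d.\ cycles whose length has a $p$-th moment. Let $\overline h$ be the decreasing envelope of $|h|$. For nonlinear and age dependent processes Raad required $\int t^{p+1}\ln_+t\,\overline h(t)\,dt<\infty$. We show that $\int t^p\overline h<\infty$ is enough, and that no weaker condition on $\overline h$ is. If $h$ is regular, for instance convex, and the rate function is smooth and contractive, then $\int t^{p-1}|h|<\infty$ is enough. This last condition is necessary for every linear Hawkes process. For the linear process with $h(t)=c(1+t)^{-1-a}$, $a>0$, such cycles therefore exist exactly when $p<1+a$.
\end{abstract}

\section{Introduction}
\subsection{Hawkes Processes}
In a Hawkes process $Z$, every point raises or lowers the rate at which later points occur. The intensity has the form
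\[
\lambda_t=\psi\Big(\int_{(-\infty,t)}h(t-s)\,dZ_s,\ A_t\Big),
\]
where $h$ is the weight function, $\psi$ is the rate function and $A_t$ is the time since the last point. The linear process, with $h\ge0$ and $\psi=\mu+x$, is due to Hawkes \cite{H} and has a Poisson cluster representation \cite{HO}. Nonlinear rate functions, which allow inhibition, were studied by Br\'emaud and Massouli\'e \cite{BM}. Dependence on the age $A_t$ models the refractory period of a neuron \cite{Ch,RDL}.

When $h$ has unbounded support, the intensity never forgets a point. It may still be possible to cut the path at random times into i.i.d.\ cycles. Which limit theorems follow depends on the moments of the cycle length $\tau$.

\subsection{Purpose and Results}
For compactly supported $h$, renewal times were studied in \cite{CGMT,CCC}. There are two constructions for unbounded support. Graham \cite{G} treats the linear process. His cycles have finite mean when $\int th<\infty$, and finite variance if and only if $\int t^2h<\infty$. Raad \cite{R} treats nonlinear and age dependent processes. He obtains $\E\tau^p<\infty$ when $\int t^{p+1}\ln_+t\,\overline h<\infty$, under a further moment condition on the age dependence. He notes that Zhu's central limit theorem \cite{Zhu} needs only a first moment of $h$, and suggests that renewal times with better moments may exist. We show that they do, and find how much can be gained.
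\begin{itemize}
\item In both setups of \cite{R}, the condition $\int(1+t)^p(h_++\hm)<\infty$ gives $\E\tau^p<\infty$ for every $p\ge1$ (Theorem \ref{A}). This saves a power of $t$ and the logarithm. It needs no envelope for the excitatory part of $h$ and no moment condition on the age dependence.
\item For regular $h$ and a smooth contractive $\psi$, a second power can be saved (Theorem \ref{B}). For convex $h$ the condition is $\int t^{p-1}h<\infty$, with $p>1$. This improves on \cite{G} even for the linear process: a first moment of $h$ gives cycles of finite variance, and any positive moment gives cycles of finite mean.
\item Neither exponent can be lowered, by any construction of lattice valued renewal times (Theorem \ref{C}).
\end{itemize}

The first construction refines the repeated trials of \cite{R}, which are related to the regeneration schemes for chains with complete connections \cite{La,Be,CFF}. The second uses a random-cluster coupling in the manner of Edwards and Sokal \cite{ES}. Its main step is to write the Hawkes law as a Gibbs measure with a \emph{nonnegative} potential which only sees the fluctuations of the remote past. For chains, the advantage of $L^2$ over $L^1$ comparisons was shown by Johansson and \"Oberg \cite{JO}.

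\section{Notation, Definitions and Core Assumptions}
We write $\theta^tZ(B)=Z(B+t)$, $Y_n=Z(n-1,n]$, $h_\pm=\max(\pm h,0)$ and $\overline g(t)=\sup_{s\ge t}|g(s)|$. The total variation of a function $g$ is $\var g$. The letter $C$ denotes a finite deterministic constant which may change from line to line.

Let $\pi$ be an $(\cF_t)$-Poisson random measure (PRM) on $\R\times\R_+$ with Lebesgue intensity. The Hawkes process with $\cF_0$-measurable initial signal $R$ and initial age $A_0$ solves
\[
Z(a,b]=\int_{(a,b]\times\R_+}\one\{z\le\lambda_s\}\,d\pi(s,z),\qquad
\lambda_t=\psi(X_t,A_t),\qquad X_t=R_t+\int_{(0,t)}h(t-s)\,dZ_s .
\]
Here $A_t$ is the time since the last point before $t$, or $A_0+t$ if there is none. A stationary process lives on $\R$ and has $R_t=\int_{(-\infty,0]}h(t-s)\,dZ_s$.

\begin{defi}\label{def}
A \emph{renewal structure with overlap} $D\ge0$ is a sequence of finite random times $0\le\rho_0<\rho_1<\cdots$, defined on an extension of the probability space and taking values in a lattice $d\Z$, with the following properties. For each $k$ we have $Z(\rho_k-D,\rho_k]=0$, and the pair
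\[
\big((\theta^{\rho_k}Z)_{|(0,\infty)},\ (\rho_{k+i}-\rho_k)_{i\ge1}\big)
\]
is independent of $(Z_{|(-\infty,\rho_k]},\rho_0,\dots,\rho_k)$ and has a law which does not depend on $k$. The cycle length is $\tau=\rho_1-\rho_0$.
\end{defi}

The times of \cite{R} have this form when the starting time and $D$ are integers. Our first assumption covers both setups of that paper.

\begin{as}\label{as1}
The function $\psi:\R\times\R_+\to\R_+$ is nondecreasing in both variables and $L$-Lipschitz in the first, and $c_\psi:=\sup_a\psi(0,a)<\infty$. One of the following holds.
\begin{itemize}
\item[(O)] $L\|h_+\|_1<1$.
\item[(AD)] There are $K,\delta>0$ such that $\psi(x,a)\le K$ whenever $a\le\delta$.
\end{itemize}
For some $p\ge1$ we have $\int_0^\infty(1+t)^p\big(h_+(t)+\hm(t)\big)dt<\infty$. There is a deterministic nonincreasing $r\ge0$ such that, almost surely,
\begin{equation}\label{init}
R\ge-r\qquad\text{and}\qquad\int_0^\infty(1+t)^{p-1}\big(r(t)+(R_t)_+\big)dt\le C .
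\end{equation}
\end{as}

\begin{as}\label{as2}
The function $\psi$ is positive and does not depend on the age. Both $\psi$ and $\log\psi$ have bounded Lipschitz derivatives, and $L\|h\|_1<1$ with $L=\sup|\psi'|$. The function $h$ is bounded. On some half-line $[t_0,\infty)$ it is absolutely continuous, with $h'$ of locally bounded variation, and for some $p>1$
\begin{equation}\label{reg}
\int_{[t_0,\infty)}t^{p+1}\,|dh'|(t)<\infty .
\end{equation}
\end{as}

Assumption \ref{as2} allows $h$ to change sign, and $\psi$ need not be monotone. It covers softplus and logistic rates. It also covers the linear process, on putting $\psi(x)=\mu e^{x/\mu}$ for $x<0$. If $h$ or $-h$ is eventually convex, then $h(t)=\int_{(t,\infty)}(u-t)\,dh'(u)$ for large $t$, and \eqref{reg} is equivalent to $\int t^{p-1}|h|<\infty$. Under Assumption \ref{as2} there is a unique stationary solution with finite rate $m=\E Y_0$, and it is an adapted, shift-equivariant function of $\pi$ \cite[Theorem 1]{BM}.

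\section{Renewal for Hawkes Processes}
\subsection{General Weight Functions}\label{s31}
Grant Assumption \ref{as1}. We may take $D$ to be an integer. Fix a large constant $\gamma\ge1$, which depends only on $\psi$ and $h$ and is specified after \eqref{expo}. Call $n\in\N_0$ \emph{quiet} if $Z(n-i,n]\le\gamma i$ for $1\le i\le n$. Put
\[
f(t)=r(t)+\gamma\sum_{i\ge0}\hm(t+i).
\]
This function is nonincreasing, and $\int(1+t)^{p-1}f<\infty$.

Let $\underline Z$ be the Hawkes process with signal $-f$ and initial age $0$. If $c_\psi>0$, choose an integer $D_1>D$ such that $\psi(-f(t),t)>0$ for $t>D_1-1$, and set
\[
\cE=\{\underline Z(0,D_1-1]=0,\ \underline Z(D_1-1,D_1]=1\}.
\]
If $c_\psi=0$, set $D_1=D+1$ and $\cE=\{\underline Z(0,D_1]=0\}$. In both cases $P(\cE)>0$. Let $\nu$ be the law of $\underline Z$ given $\cE$.

A \emph{trial} at a quiet time $n$ is run as follows. Drive a copy of $\underline Z$, with intensity $\underline\lambda$, by $\pi$ shifted by $n$. For $u>0$ put
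\[
R^n_u=R_{n+u}+\int_{(0,n]}h(n+u-s)\,dZ_s,\qquad F_n(u)=L\big(R^n_u+f(u)\big)+c_\psi\one\{u\le D_1\}.
\]
The trial fails at the first time $n+u$ at which $\pi$ has a point in the band $(\underline\lambda_u,\underline\lambda_u+F_n(u)]$. If it has not failed earlier and $\cE$ does not occur, it fails at time $n+D_1$. After a failure at time $T$, a new trial starts at the first quiet integer $\ge T$. Let $\sigma$ be the starting time of the first trial which never fails.

In \cite{R} all trials use the same band. Here the band follows the actual signal. If $R=-f$, then $f$ enters $F_n$ only through $f(u)-f(u+n)$, and this cancellation saves a power of $t$.

\begin{prop}\label{one}
Grant Assumption \ref{as1} and keep $f$ as above, but replace \eqref{init} by
\[
R\ge-f,\qquad\int_0^\infty(1+t)^q(R_t+f(t))\,dt\le C\quad\text{for some }q\in[0,p].
\]
Start the trials at a fixed integer $n_0$, on the event that $n_0$ is quiet. Then $\sigma<\infty$ almost surely and $\E[\sigma^q\mid\cF_{n_0}]\le C$. The process $(\theta^\sigma Z)_{|(0,\infty)}$ has law $\nu$ and is independent of $\cF_{n_0}$, $\sigma$ and $Z_{|(0,\sigma]}$ jointly.
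\end{prop}

\begin{thm}\label{A}
Grant Assumption \ref{as1}. For every $D$ there is a renewal structure with overlap $D$ such that
\[
\E\tau^p<\infty,\qquad\E\rho_0^{p-1}<\infty,\qquad Z(\rho_k,\rho_{k+1}]\le\gamma(\rho_{k+1}-\rho_k).
\]
If \eqref{init} holds with exponent $p$ and $\int t^{p+1}\hm<\infty$, then also $\E\rho_0^p<\infty$.
\end{thm}

\begin{rem}\label{stat}
If \eqref{init} only holds for the signal seen from an integer valued stopping time, the theorem applies from that time on. The hypotheses of \cite[Theorem 3.2]{R} with exponent $p\ge0$ thus imply ours with exponent $p+1$.

The stationary case is also covered, if $Z$ has finite rate $m$ and is ergodic under $\theta^1$. By the maximal ergodic inequality there is a first $n\ge0$ such that $Z(n-i,n]\le(m+1)i$ for all $i\ge1$. Summation by parts, as in \eqref{abel}, gives \eqref{init} at that time with $r=(m+1)\sum_i\hm(\cdot+i)$.
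\end{rem}

\subsection{Regular Weight Functions}\label{s32}
Grant Assumption \ref{as2} and let $Z$ be stationary. The assumption is invariant under a change of time unit, so we take $t_0\le1/2$ and $D\le1$. Put $\tZ=Z-m\,dt$. For a signed measure $\xi$ and an interval $I$, let $\|\xi\|_I$ be the supremum of $|\xi(J)|$ over the intervals $J\subset I$. Let $\beta(t)$ be the absolute regularity coefficient between $Z_{|(-\infty,0]}$ and $Z_{|(t,\infty)}$.

\begin{prop}\label{mix}
We have $\E\|\tZ\|_{(0,n]}^2\le Cn$ for $n\ge1$, and $\int_0^\infty(1+t)^{p-2}\beta(t)\,dt<\infty$.
\end{prop}

The mixing bounds of \cite{CL,BCN}, for linear processes, require more than a first moment of $h$. Here any $p>1$ is allowed.

Consider the windows $W_{j,n}=(n-2^{j+2},n]$ for $j\in\N_0$ and $n\in\Z$. We say that $W_{j,n}$ \emph{covers} $k$ if $n-2^{j+2}<k<n$.

\begin{prop}\label{pot}
There are variables $\Phi_j(n)\ge0$, each a function of $(\theta^nZ)_{|(-2^{j+2},0]}$ which does not depend on $n$, such that $\sum_j2^{jp}\,\E\Phi_j(0)<\infty$ and the following holds. Let $\Sigma$ be the sum of $\Phi_j(n)$ over the windows which cover $0$. Under the probability measure proportional to $e^{-\Sigma}P$, the restrictions $Z^-=Z_{|(-\infty,0]}$ and $Z^+=Z_{|(0,\infty)}$ are independent.
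\end{prop}

Given $Z$, declare the windows \emph{open} independently, $W_{j,n}$ with probability $1-e^{-\Phi_j(n)}$. Define
\[
\cR=\{k\in\Z:\ Y_k=0\text{ and no open window covers }k\}.
\]

\begin{thm}\label{B}
Grant Assumption \ref{as2}. For every $D$ the stationary process has a renewal structure with overlap $D$ such that $\E\tau^p<\infty$ and $\E\rho_0^{p-1}<\infty$. It is given by the nonnegative points of $\cR$.
\end{thm}

\subsection{Necessity of the Conditions}
\begin{thm}\label{C}
Let $Z$ be the stationary linear Hawkes process with $\psi(x)=\mu+x$, $\mu>0$, $h\ge0$ and $\|h\|_1<1$. Let $p\ge1$, and suppose that $Z$ has some renewal structure with $\E\tau^p<\infty$.
\begin{enumerate}
\item We have $\int t^{p-1}h<\infty$.
\item If $\overline h$ is bounded and integrable, and $h$ vanishes outside a closed nowhere dense set $\Gamma$, then $\int t^ph<\infty$.
\end{enumerate}
\end{thm}

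\begin{cor}\label{iff}
\begin{enumerate}
\item Let $b\ge0$ be bounded, nonincreasing and integrable, and let $p\ge1$. All stationary linear Hawkes processes with $h\le b$ have a renewal structure with $\E\tau^p<\infty$ if and only if $\int t^pb<\infty$.
\item Let $h$ be bounded and eventually convex, and let $p>1$. The stationary linear Hawkes process has a renewal structure with $\E\tau^p<\infty$ if and only if $\int t^{p-1}h<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
In 1, sufficiency is Theorem \ref{A} with Remark \ref{stat}. For necessity, take a closed nowhere dense $\Gamma$ which fills at least half of each $[k,k+1]$, and apply Theorem \ref{C}(2) to $h=\eps b\one_\Gamma$ with $\eps$ small. Part 2 combines Theorems \ref{B} and \ref{C}(1).
\end{proof}

\section{Applications}
\begin{cor}
Grant Assumption \ref{as1} with $p=2$, or let $Z$ be stationary and grant Assumption \ref{as2} with $p=2$. Let $H$ be bounded and measurable, and put $S_t=\int_0^tH\big((\theta^sZ)_{|(-D,0]}\big)ds$. There are constants $a\in\R$ and $v\ge0$ such that
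\[
n^{-1/2}(S_{nt}-ant)_{t\ge0}\Rightarrow(vB_t)_{t\ge0},
\]
where $B$ is a Brownian motion. Under Assumption \ref{as1} the same holds for $S_t=Z(0,t]$.
\end{cor}
\begin{proof}
Because of the overlap, the cycle lengths and the increments of $S$ over the cycles form i.i.d.\ pairs. The oscillation of $S$ in a cycle is at most $C$ times its length, which is square integrable. The claim is now the functional CLT for cumulative processes \cite{GW}.
\end{proof}

The corresponding result of \cite{R} requires $\int t^3\ln_+t\,\overline h<\infty$. The functional CLTs for counts in \cite{Zhu,M} require only a first moment, but they assume $L\|h\|_1<1$, which Assumption \ref{as1} does not.

\section{Discussion and Outlook}
\subsubsection*{First moment and finite variance}
By Corollary \ref{iff}, the condition $\int th<\infty$ gives cycles of finite variance for convex weight functions, but $\int t\overline h<\infty$ does not give them in general. The obstruction is the roughness of $h$.

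\subsubsection*{What is not proved here}
Theorem \ref{C} concerns lattice valued renewal times, as in Definition \ref{def}. We have not proved it for arbitrary real valued times. Theorem \ref{B} is restricted to stationary processes with a smooth contractive rate function. We do not know whether it extends to the setups (O) and (AD) in general, or to all monotone $h$.

\section{Proofs}
\subsection{Proofs of Section \ref{s31} Results}
\begin{proof}[Proof of Proposition \ref{one}]
Consider a trial at a quiet stopping time $n$, with failure time $T\le\infty$.

\emph{Step 1: $Z$ follows $\underline Z$ until the failure.} For nonincreasing $g\ge0$, summation by parts gives
\begin{equation}\label{abel}
\int_{(0,n]}g(n-s)\,dZ_s\le\gamma\sum_{i=0}^{n-1}g(i).
\end{equation}
With $g=\hm(u+\cdot)$ we obtain $R^n_u\ge-f(n+u)-\gamma\sum_{i<n}\hm(u+i)\ge-f(u)$.

Suppose that $n+u\le T$ and that $\theta^nZ=\underline Z$ on $(0,u)$. The memory $X_{n+u}$ exceeds that of $\underline Z$ by $R^n_u+f(u)\ge0$, and the age of $Z$ is at least that of $\underline Z$. The two ages differ only if there is no point in $(0,u)$. In that case the memory of $\underline Z$ is $-f(u)\le0$, so the difference in age changes the rate by at most $c_\psi$. Moreover, for $u>D_1$ the event $\cE$ has occurred, so this case requires $c_\psi=0$. Hence
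\[
0\le\lambda_{n+u}-\underline\lambda_u\le F_n(u).
\]
A first point at which the two processes differ must therefore lie in the band. Thus $\theta^nZ=\underline Z$ on $(0,T-n)$.

\emph{Step 2: the size of the band.} We have
\[
R^n_u+f(u)\le(R+f)(n+u)+\big(f(u)-f(n+u)\big)+\int_{(0,n]}h_+(n+u-s)\,dZ_s .
\]
Put $\phi(u)=f(u)+\gamma\int_{(u-1)_+}^\infty h_+$, so that $\int(1+u)^{p-1}\phi<\infty$. Integrating over $u>v$ and applying \eqref{abel} to $g(x)=\int_{v+x}^\infty h_+$ gives
\begin{equation}\label{band}
\int_v^\infty F_n\le L\int_v^{v+n}\phi+L\int_v^\infty(R+f)+c_\psi(D_1-v)_+ .
\end{equation}
In particular $\int_0^\infty F_n\le C_1$ for a constant $C_1$ which does not depend on $n$.

\emph{Step 3: success.} Condition on $\cF_n$, so that $F_n$ is deterministic. The process $\underline Z$ and the process of points in the band have no common jumps. Their intensities are $\underline\lambda$, which depends only on the past of $\underline Z$, and $F_n$. The intensities determine the joint law, so the two processes are independent and the second is Poisson. (This is the splitting property of \cite[Theorem 7.1]{R}.) By Step 1, for bounded measurable $G$,
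\begin{equation}\label{succ}
\E\big[G((\theta^nZ)_{|(0,\infty)});\,T=\infty\mid\cF_n\big]=e^{-\int F_n}P(\cE)\,\nu(G).
\end{equation}
So each trial succeeds with conditional probability at least $\eps_0=e^{-C_1}P(\cE)>0$.

\emph{Step 4: the next trial.} There are $s,\gamma_0>0$, depending only on $\psi$ and $h$, such that
\begin{equation}\label{expo}
\E\big[e^{sZ(n,n+t]}\mid\cF_n\big]\le Ce^{\gamma_0t}.
\end{equation}
Under (AD) this follows from $Z(n,n+t]\le1+t/\delta+\pi((n,n+t]\times[0,K])$. Under (O), the process $\theta^nZ$ is dominated by the linear Hawkes process with weight $Lh_+$ and baseline $c_\psi+F_n$. Its number of points in $(0,t]$ is at most the total progeny of a Poisson$(c_\psi t+C_1)$ number of subcritical Poisson branching trees. The size of such a tree has an exponential moment, and \eqref{expo} follows.

We fix $\gamma\ge1$ with $s\gamma>2\gamma_0$. Let $\zeta$ be the largest integer $t\ge1$ with $Z(n,n+t]>\gamma t/2$, and put $\zeta=0$ if there is none. By \eqref{expo}, $\zeta$ has an exponential tail given $\cF_n$, uniformly in $n$.

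The quiet times are the zeros of the sequence $Q_0=0$, $Q_k=(Q_{k-1}+Y_k-\gamma)_+$. Suppose that $T<\infty$. Let $i=\lceil T\rceil$, and let $l$ be an integer with $l-n\ge2(i-n)$ and $l-n>\zeta$. If $[i,l]$ contained no quiet time, the last quiet time $k\in[n,i)$ would satisfy
\[
Z(n,l]\ge Z(k,l]>\gamma(l-k)\ge\gamma(l-n)/2,
\]
contradicting $l-n>\zeta$. The next trial therefore starts at a time $n'$ with
\begin{equation}\label{next}
n'-n\le2(T-n)+\zeta+3 .
\end{equation}
Together with Step 3, this shows that $\sigma<\infty$ almost surely. Summing \eqref{succ} over the trials gives the claimed law and independence.

\emph{Step 5: moments.} Let $q>0$. We have $P(v<T-n<\infty\mid\cF_n)\le\int_v^\infty F_n+\one\{v<D_1\}$. Hence \eqref{band} gives
\[
\E[(T-n)^q;\,T<\infty\mid\cF_n]\le C+L\int_0^\infty\phi(u)\big(u^q-(u-n)_+^q\big)du .
\]
The right side is $o(n^q)$ as $n\to\infty$. For $q>1$ this holds because the bracket is at most $qnu^{q-1}$. For $q\le1$ the bracket is at most $\min(u,n)^q$, and dominated convergence applies.

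Now use \eqref{next} and the inequality $(x+y)^q\le(1+\eps)x^q+C_\eps y^q$, with $\eps$ such that $(1+\eps)(1-\eps_0)<1$. For some $\vartheta<1$ we get
\[
\E[(n')^q;\,T<\infty\mid\cF_n]\le\vartheta n^q+C .
\]
Let $\alpha_0=n_0,\alpha_1,\dots$ be the starting times of the trials, equal to $\infty$ after the successful one. Put $a_k=\E[\alpha_k^q;\,\alpha_k<\infty\mid\cF_{n_0}]$. Then $a_{k+1}\le\vartheta a_k+C(1-\eps_0)^k$, and so $\E[\sigma^q\mid\cF_{n_0}]\le\sum_ka_k\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{one} with $n_0=0$ and $q=p-1$ gives a time $\sigma_0$ with a moment of order $p-1$. Under the additional hypotheses we may take $q=p$.

The process after $\sigma_0$ has law $\nu$. This is the law of the Hawkes process with $R=-f$, conditioned on an event in $\cF_{D_1}$ on which $D_1$ is quiet. Since $R+f=0$, Proposition \ref{one} applies to this process with $n_0=D_1$ and $q=p$. Let $\mathsf K(z,\cdot)$ be the conditional law of the resulting time $\sigma$ given the path $z$. Given $\sigma_k$, draw $\sigma_{k+1}-\sigma_k$ from $\mathsf K((\theta^{\sigma_k}Z)_{|(0,\infty)},\cdot)$, using fresh randomness.

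By induction, the process after $\sigma_k$ has law $\nu$ and is independent of the earlier path and of $\sigma_0,\dots,\sigma_k$. It has no point in $(0,D]$. Hence $\rho_k=\sigma_k+D$ is a renewal structure with $\E\tau^p<\infty$. The bound on the number of points in a cycle holds because $\sigma$ is quiet.
\end{proof}

\subsection{Proofs of Section \ref{s32} Results}
We use two standard inequalities. Integration by parts gives
\begin{equation}\label{ibp}
\Big|\int_Ig\,d\xi\Big|\le\big(\sup_I|g|+\var_Ig\big)\|\xi\|_I .
\end{equation}
Next, let $P$ and $P'$ be laws of point processes which agree up to a given time and afterwards have intensities $\lambda$ and $\lambda'$, viewed as functionals of the same path. Then \cite[Sections IV.4 and V.4]{JS}
\begin{equation}\label{hell}
\|P-P'\|_{TV}\le C\Big(\E_P\int\big(\sqrt{\lambda_t}-\sqrt{\lambda'_t}\big)^2dt\Big)^{1/2}.
\end{equation}
Note that $\sqrt\psi$ is Lipschitz, because $4((\sqrt\psi)')^2=\psi'(\log\psi)'$.

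We decompose $h$ dyadically. Let $\chi$ equal $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and be linear in between. Put $h_0=h\chi$ and $h_j(t)=h(t)\big(\chi(2^{-j}t)-\chi(2^{1-j}t)\big)$ for $j\ge1$. For $j\ge1$ the function $h_j$ is Lipschitz on $\R$ and supported in $[2^{j-2},2^j]$. Set $\eps_j=4^j\var(h_j')$ and $\eps_0=1$.

Since $h$ is integrable, \eqref{reg} forces $h$ and $h'$ to vanish at infinity. Thus $|h(t)|+t|h'(t)|\le2\int_{[t,\infty)}u\,|dh'|(u)$ for $t\ge1/2$. It follows that $\int(1+t)^{p-1}\overline h<\infty$ and that $\eps_j\le C2^j\int_{[2^{j-2},\infty)}u\,|dh'|(u)$ for $j\ge1$. Therefore
\begin{equation}\label{eps}
\sum_j2^{j(p-1)}\eps_j<\infty,\qquad\sup|h_j|+\var h_j+2^j\sup|h_j'|\le C\eps_j2^{-j}\quad(j\ge1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{mix}]
Let $Z'$ be the stationary solution driven by a PRM which agrees with $\pi$ after time $0$. Let $\cG_t$ be generated by both PRMs up to time $t$. Put
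\[
y_t=\int_{(-\infty,0]}h(t-s)\,d(Z-Z')_s,\qquad\Upsilon=\sum_{k\ge0}(L|h|)^{*k}.
\]
The measure $\Upsilon$ is finite. The point process $|Z-Z'|$ has intensity $|\lambda-\lambda'|$. So $e(t)=\E[|\lambda_t-\lambda'_t|\mid\cG_0]$ satisfies $e\le L|y|+L|h|*e$ on $(0,\infty)$, whence
\begin{equation}\label{disc}
e\le L\,\Upsilon*|y| .
\end{equation}

For the first claim we use martingale projections, as in \cite{Ha}. Take $(\cF_t)$ to be the filtration of $\pi$, and obtain $Z'$ by resampling $\pi$ on $(-1,0]$ only. Then $|y_t|\le(Y_0+Y_0')\overline h(t)$. We have $Y_0\in L^2$, by domination with the linear process with weight $L|h|$. Put
\[
\xi_{k,i}=\E[Y_{k+i}\mid\cF_k]-\E[Y_{k+i}\mid\cF_{k-1}].
\]
Since $\xi_{0,i}=\E[Y_i-Y_i'\mid\cF_0]$, \eqref{disc} gives $\|\xi_{0,i}\|_2\le C\int_{i-1}^i\Upsilon*\overline h$ for $i\ge1$. This is summable in $i$. Now $Y_n-m=\sum_{i\ge0}\xi_{n-i,i}$, and for fixed $i$ the terms are martingale differences in $n$. Doob's inequality gives $\|\max_{k\le n}|\tZ(0,k]|\|_2\le C\sqrt n$. Since $Z$ is a positive measure, non-integer endpoints change the maximum by at most $m$. The first claim follows.

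For the second claim, resample $\pi$ on all of $(-\infty,0]$, so that $Z'$ is independent of $Z^-$. Put $\varsigma(t)=\sum_{j:2^j>t}\eps_j2^{-j/2}$. Write $h=\sum_jh_j$ and $Z-Z'=\tZ-\tZ'$. Then \eqref{ibp}, \eqref{eps} and the first claim give
\[
(\E y_t^2)^{1/2}\le C\varsigma(t),\qquad\|h\|_{L^2(t,\infty)}\le C\varsigma(t),\qquad\|\varsigma\|_{L^2(t,\infty)}\le\sum_{2^j>t}\eps_j .
\]
Given $\cG_t$, the restrictions of $Z$ and $Z'$ to $(t,\infty)$ are Hawkes processes. Their signals differ at time $u$ by $y_u+\int_{(0,t]}h(u-s)\,d(Z-Z')_s$. The coefficient $\beta(t)$ is at most the expected total variation distance between these two conditional laws. By \eqref{hell}, Minkowski's inequality and \eqref{disc},
\[
\beta(t)\le C\,\E\|y\|_{L^2(t,\infty)}+C\int_0^t\|h\|_{L^2(t-s,\infty)}\,\E e(s)\,ds
\le C\sum_{2^j>t}\eps_j+C\,(\varsigma*\Upsilon*\varsigma)(t).
\]
By \eqref{eps}, the first term is integrable against $(1+t)^{p-2}$, and $\int(1+t)^{p-3/2}\varsigma<\infty$. For the second term there are two cases. If $p\ge2$, the weight $(1+t)^{p-2}$ is submultiplicative. It is integrable against $\varsigma$, and also against $\Upsilon$, because $L\|h\|_1<1$ and $\int t^{p-1}|h|<\infty$. If $p<2$, we use $(1+a+b+c)^{p-2}\le(1+a)^{p/2-1}(1+c)^{p/2-1}$ together with $p/2-1\le p-3/2$.
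\end{proof}

\begin{proof}[Proof of Proposition \ref{pot}]
\emph{Step 1: truncated likelihoods.} Define
\[
X^j_t=\sum_{i\le j}\int_{(-\infty,t)}h_i(t-s)\,dZ_s+m\sum_{i>j}\int h_i,\qquad
x^j_t=X^j_t-X^{j-1}_t=\int h_j(t-s)\,d\tZ_s,
\]
the latter for $j\ge1$. Introduce the signed measures
\[
d\ell^j=\log\psi(X^j_t)\,dZ_t-\psi(X^j_t)\,dt,\qquad dM^j=(\log\psi)'(X^j_t)\,dZ_t-\psi'(X^j_t)\,dt .
\]
With $I_{j,n}=(n-2^j,n]$, put
\[
u_j(n)=2^{-j}\|\tZ\|_{I_{j,n}}^2,\qquad v_j(n)=2^{-j}\|M^j\|^2_{I_{j,n}} .
\]
These two variables and $\ell^j(I_{j,n})$ depend only on $Z$ in $I_{j+1,n}$.

The estimates in this step and the next hold for every locally finite configuration. Fix $j\ge1$ and $n$, and write $I=I_{j,n}$, $n^-=n-2^{j-1}$ and $z=2^{-j}\|\tZ\|_{I_{j+1,n}}$. Apply \eqref{ibp} to $h_j$ and to $h_j'$. This gives
\begin{equation}\label{xj}
\sup_I|x^j|+\var_Ix^j\le C\eps_jz .
\end{equation}
Since $Z(I)+|I|\le C2^j(1+z)$ and $(\eps_j)$ is bounded,
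\begin{equation}\label{trunc}
\min\big(1,\sup_I|x^j|\big)\,(Z(I)+|I|)\le C2^jz .
\end{equation}
For $g=\psi$ and $g=\log\psi$ we have
\[
|g'(x+y)-g'(x)|\le C\min(1,|y|),\qquad|g(x+y)-g(x)-g'(x)y|\le C|y|\min(1,|y|).
\]
Hence \eqref{xj} and \eqref{trunc} give
\[
\|M^j-M^{j-1}\|_I\le C2^jz,\qquad\Big|(\ell^j-\ell^{j-1})(I)-\int_Ix^j\,dM^{j-1}\Big|\le C\eps_j2^jz^2 .
\]
By \eqref{ibp} and \eqref{xj}, the last integral is at most $C\eps_jz\|M^{j-1}\|_I$ in absolute value. Now $2^jz^2=2u_{j+1}(n)$, and $\|\cdot\|_I$ is at most the sum of the norms over the two halves of $I$. For any $\eta>0$ we conclude that
\begin{align}
u_j(n)&\le u_{j-1}(n)+u_{j-1}(n^-),\label{u}\\
v_j(n)&\le(1+\eta)\big(v_{j-1}(n)+v_{j-1}(n^-)\big)+C_\eta u_{j+1}(n),\label{v}\\
|(\ell^j-\ell^{j-1})(I)|&\le C\eps_j\big(v_{j-1}(n)+v_{j-1}(n^-)+u_{j+1}(n)\big).\label{l}
\end{align}

\emph{Step 2: the potential.} Choose $\eta$ such that $\Lambda:=1+3\eta<2^{p-1}$. Put $w_j=u_j+(\eta/C_\eta)v_j$ and
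\[
\widehat w_j(n)=\Lambda^{-1}\sum_{i=0}^3b_i\,w_{j-1}(n-i2^{j-1}),\qquad(b_0,b_1,b_2,b_3)=(1+2\eta,1+2\eta,\eta,\eta).
\]
The four coefficients $b_i/\Lambda$ sum to $2$. Applying \eqref{u} twice gives $u_{j+1}(n)\le\sum_{i=0}^3u_{j-1}(n-i2^{j-1})$. So \eqref{u}--\eqref{l} yield, for some constant $C_2$,
\[
w_j(n)\le\Lambda\widehat w_j(n),\qquad|(\ell^j-\ell^{j-1})(I_{j,n})|\le C_2\eps_j\widehat w_j(n).
\]
Let $\kappa_j=C_2\sum_{i>j}\Lambda^{i-j-1}\eps_i$, so that $\kappa_{j-1}=\Lambda\kappa_j+C_2\eps_j$. By \eqref{eps} and the choice of $\Lambda$,
\begin{equation}\label{kappa}
\sum_j2^{j(p-1)}\kappa_j<\infty .
\end{equation}
For $j\ge1$ define
\[
\Phi_j(n)=2^{-j}\Big[(\ell^j-\ell^{j-1})(I_{j,n})-\kappa_jw_j(n)+\kappa_{j-1}\widehat w_j(n)\Big].
\]
Then $0\le\Phi_j(n)\le2^{1-j}\kappa_{j-1}\widehat w_j(n)$. Finally put
\[
\Phi_0(n)=\ell^0(I_{0,n})-\kappa_0w_0(n)+C_3(1+Y_n^2+Y_{n-1}^2).
\]
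The function $h_0$ is bounded, and $\psi$ and $\log\psi$ grow at most linearly. So for large $C_3$ we have $0\le\Phi_0(n)\le2C_3(1+Y_n^2+Y_{n-1}^2)$. Each $\Phi_j(n)$ depends only on $Z$ in $W_{j,n}$.

\emph{Step 3: expectations.} Proposition \ref{mix} gives $\E u_j(n)\le C$. Since $X-X^j=\sum_{i>j}x^i$, it also gives, by \eqref{xj},
\begin{equation}\label{tail}
\Big\|\sup_{I_{j,n}}|X-X^j|\Big\|_2\le C\sum_{i>j}\eps_i2^{-i/2}=o(2^{-j/2}).
\end{equation}
Let $dM=(\log\psi)'(X_t)\,(dZ_t-\psi(X_t)\,dt)$. This is a martingale with bounded integrand, so $\E\|M\|_I^2\le C|I|$ by Doob's inequality. For $I=I_{j,n}$,
\[
\|M^j-M\|_I\le C\min\big(1,\sup_I|X-X^j|\big)(Z(I)+|I|)\le C2^j\sup_I|X-X^j|+C\|\tZ\|_I .
\]
Thus $\E v_j(n)\le C$. It follows that $\E\Phi_j(n)\le C2^{-j}\kappa_{j-1}$ for $j\ge1$, and \eqref{kappa} gives $\sum_j2^{jp}\,\E\Phi_j(0)<\infty$. In particular $\E\Sigma<\infty$.

\emph{Step 4: factorization.} We compute modulo functions of the form $a(Z^-)+b(Z^+)$, and write $\equiv$ for equality in this sense. Let $g(n)$ be the translates of a functional which depends on a bounded interval. All but finitely many of them are $\equiv0$. So $\sum_ng(n)$ is well defined modulo $\equiv$, and it is unchanged when $n$ is shifted.

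Let $\Sigma^J$ be the part of $\Sigma$ with $j\le J$. Then $\Sigma^J\equiv\sum_{j\le J}\sum_n\Phi_j(n)$. We also have
\[
\sum_n2^{-j}(\ell^j-\ell^{j-1})(I_{j,n})\equiv\sum_n(\ell^j-\ell^{j-1})(I_{0,n}),\qquad
\sum_n\widehat w_j(n)\equiv2\sum_nw_{j-1}(n),\qquad Y_n^2\equiv0 .
\]
The sum over $j$ therefore telescopes. With $T_J=2^{J+2}$ we obtain
\begin{equation}\label{tele}
\Sigma^J+r_J\equiv\ell^J(0,T_J],\qquad\text{where }r_J=2^{-J}\kappa_J\sum_{0<n<2^{J+1}}w_J(n)\ge0 .
\end{equation}
Both sides depend only on $Z$ in $(-\infty,T_J]$.

On this half-line, let $P^J$ be the law under which $Z^-$ has its stationary distribution and the intensity on $(0,T_J]$ is $\psi(X^J_t)$. Its density with respect to the product of the law of $Z^-$ and the unit Poisson law is $\exp(\ell^J(0,T_J]+T_J)$. By \eqref{tele}, $e^{-\Sigma^J-r_J}P^J$ is a product measure across time $0$. On $(-\infty,T_J]$,
\[
\big\|e^{-\Sigma^J-r_J}P^J-e^{-\Sigma}P\big\|_{TV}\le\|P^J-P\|_{TV}+\E(\Sigma-\Sigma^J)+\E r_J .
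\]
The first term tends to $0$ by \eqref{hell} and \eqref{tail}. The second tends to $0$ because $\E\Sigma<\infty$, and the third is at most $C\kappa_J$. The product property passes to the limit on every $(-\infty,T]$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have $P(0\in\cR\mid Z)=\one\{Y_0=0\}e^{-\Sigma}$, so $P(0\in\cR)>0$. The pair $(Z,\cR)$ is a factor of an i.i.d.\ sequence. It is therefore stationary and ergodic under integer shifts, and $\cR$ is unbounded in both directions.

Condition on $0\in\cR$. By Proposition \ref{pot}, $Z^-$ and $Z^+$ are independent. The states of the windows contained in $(-\infty,0]$ are drawn from $Z^-$ alone, and those of the windows contained in $(0,\infty)$ from $Z^+$ alone. All other windows are closed. Hence the restrictions of $(Z,\cR)$ to $(-\infty,0]$ and to $(0,\infty)$ are independent. By stationarity the same holds at every $k\in\cR$, with the same law for the future. So the nonnegative points of $\cR$ form a renewal structure. By Kac's formula, $\E\tau=1/P(0\in\cR)<\infty$.

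Let $U_n=P(n\in\cR\mid0\in\cR)$ and $n\ge16$. In the definition of the events $\{0\in\cR\}$ and $\{n\in\cR\}$, ignore all windows longer than $n/4$. This changes each event with probability at most $\sum_{2^{j+2}>n/4}2^{j+2}\,\E\Phi_j(0)$. The two modified events are conditionally independent given $Z$. Their conditional probabilities depend only on $Z_{|(-\infty,n/4]}$ and $Z_{|(3n/4,\infty)}$ respectively. Thus
\[
\Big|U_n-\frac1{\E\tau}\Big|\le C\beta(n/2)+C\sum_{2^{j+2}>n/4}2^j\,\E\Phi_j(0).
\]
By Propositions \ref{mix} and \ref{pot}, the right side is summable against $n^{p-2}$. Lemma \ref{ren} gives $\E\tau^p<\infty$. Finally $P(\rho_0=n)=P(\tau>n)/\E\tau$, so $\E\rho_0^{p-1}<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Rescale time so that the renewal times are integers. Let $\nu$ be the law of the process after a renewal, and put $G(n)=\sum_{k\ge n}P(\tau>k)$. Then $G(n)\to0$, and $\sum n^{p-2}G(n)<\infty$ if $p>1$. Decomposing according to the last renewal up to the integer time $t$ gives
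\begin{equation}\label{gap}
P(\text{no renewal in }[t,t+n])\le P(\rho_0>t)+G(n).
\end{equation}
On the event that $k$ is the first renewal in $[t,t+n]$, the restrictions of $Z$ to $(-\infty,k]$ and to $(k,\infty)$ are independent, and the second is a translate of $\nu$.

\begin{proof}[Proof of part 1]
We may assume $p>1$. Let $d$ be the span of $\tau$, and let $\overline\nu$ be the $\theta^d$-stationary version of $\nu$. Its delay has a moment of order $p-1$. By the coupling theorem for discrete renewal processes \cite[Chapter II]{Li}, $\nu$ and $\overline\nu$ can be coupled so that they agree after a time with a moment of order $p-1$.

Letting $t\to\infty$ in $d\N$, we see that the law $P$ of $\theta^tZ$ on $(0,\infty)$ is a mixture of translates of $\overline\nu$. Since $P$ is mixing, it is $\theta^d$-ergodic, and so $\overline\nu=P$. The total variation distance $\Delta(n)$ between $\nu$ and $P$ on $(n,\infty)$ therefore satisfies $\sum n^{p-2}\Delta(n)<\infty$.

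Let $F_1$ and $F_2$ be functions of $Z_{|(-\infty,0]}$ and $Z_{|(2n,\infty)}$ respectively, both bounded by $1$. Translate them by $t$, condition on the first renewal in $[t,t+n]$, and let $t\to\infty$ in \eqref{gap}. This gives
\begin{equation}\label{cov}
|\Cov(F_1,F_2)|\le C\big(G(n)+\Delta(n)\big).
\end{equation}

For a lower bound we use the cluster representation \cite{HO}. Let $I_1=(-n,0]$ and $I_2=(2n,3n]$. Let $N$ count the clusters which consist of exactly two points, one in $I_1$ and one in $I_2$. It is Poisson with mean
\[
k_n=\mu e^{-2\|h\|_1}\int_{I_1}\int_{I_2}h(t-s)\,dt\,ds,\qquad
\tfrac12\mu e^{-2}\,n\int_{5n/2}^{7n/2}h\le k_n\le\mu n .
\]
Write $Z(I_i)=N_i+N$. The pair $(N_1,N_2)$ is independent of $N$. Both $N_i$ are increasing functions of the Poisson process of the remaining clusters, and their variances are at most $Cn$.

Let $m=\E Y_0$, and let $g(x)$ be $(x-mn)/(B\sqrt n)$ truncated to $[-1,1]$, where $B$ is a large constant. Take $F_i=g(N_i+N)$, and let $N'$ be an independent copy of $N$. By the Harris--FKG inequality \cite[Theorem 20.4]{LP}, the conditional means of $F_1$ and $F_2$ given $(N_1,N_2)$ have nonnegative covariance. Hence
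\[
\Cov(F_1,F_2)\ge\frac12\,\E\prod_{i=1,2}\big(g(N_i+N)-g(N_i+N')\big)\ge\frac1{2B^2n}\,\E[(N-N')^2;\,\Omega_B],
\]
where $\Omega_B$ is the event that all four arguments lie within $B\sqrt n$ of $mn$. We have $\E(N-N')^2=2k_n$ and
\[
\E\big[(N-N')^2(N_i+N-mn)^2\big]\le Cnk_n+k_n+4k_n^2\le Cnk_n .
\]
By Chebyshev's inequality, $\E[(N-N')^2;\,\Omega_B]\ge k_n$ for $B$ large, uniformly in $n$. With \eqref{cov} we get $\int_{5n/2}^{7n/2}h\le C(G(n)+\Delta(n))$. Multiplying by $n^{p-2}$ and summing over $n$ gives $\int t^{p-1}h<\infty$.
\end{proof}

\begin{proof}[Proof of part 2]
We claim that for all integers $t$ and $n\ge1$,
\begin{equation}\label{claim}
P(\text{some renewal in }[t,t+n])\le\exp\Big(-\frac\mu2\int_n^\infty(u-n)h(u)\,du\Big).
\end{equation}
We move the origin to $t$. Fix $l>0$, and let $I_1=(-l,0]$ and $I_2=(n,n+l]$. Let $x$, $y$ and $w$ be the restrictions of $Z$ to $I_1$, to $I_2$ and to $(-\infty,-l]\cup(0,n]$. Let $Q$ be the product of the law of $Z_{|(-\infty,-l]}$ and the unit Poisson law on $(-l,n+l]$. The law of $(x,y,w)$ has $Q$-density
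\[
\varphi=\prod_{s\in Z\cap(-l,n+l]}\lambda_s\ \cdot\ \exp\int_{-l}^{n+l}(1-\lambda_s)\,ds .
\]
Define $\varphi_0$ by deleting the contribution of $x$ from the factors $\lambda_s$ with $s\in y$, and leaving the integral unchanged. It has three properties.
\begin{itemize}
\item By linearity, $\varphi_0=a(x,w)\,b(y,w)$. For almost every $w$ and fixed numbers of points in $x$ and $y$, the factors are bounded, because $\overline h$ is bounded and integrable.
\item We have $\varphi=\varphi_0$ unless a point of $y$ and a point of $x$ differ by an element of $\Gamma$.
\item Integrating out $y$ gives $\int\varphi_0\,dQ=\E\exp\big(-\sum_{s\in x}\int_{I_2}h(u-s)\,du\big)$.
\end{itemize}
For $0\le k\le n$, restrict the law of $Z$ to the event that $k$ is the first renewal in $[0,n]$. The result is a product measure across $k$, and so is $Q$. Its $Q$-density therefore has the form $a_k(x,w)\,b_k(y,w)$. The events are disjoint, so $\sum_ka_kb_k\le\varphi$ almost everywhere.

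Fix $w$ and the numbers of points in $x$ and $y$, and apply Lemma \ref{rect}. (If $x$ or $y$ is empty, then $\varphi=\varphi_0$ and the lemma is not needed.) After summing over the numbers of points and integrating over $w$, we find
\[
P(\text{some renewal in }[0,n])\le\int\varphi_0\,dQ\le\exp\Big(-\mu\int_0^l\Big(1-e^{-\int_{n+s}^{n+s+l}h}\Big)ds\Big).
\]
The last step uses that $x$ contains the immigrants in $I_1$, which form a Poisson process of rate $\mu$. Since $1-e^{-v}\ge v/2$ on $[0,1]$, letting $l\to\infty$ proves \eqref{claim}.

Combining \eqref{claim} with \eqref{gap} and letting $t\to\infty$ gives
\[
G(n)\ge1-\exp\Big(-\frac\mu2\int_n^\infty(u-n)h(u)\,du\Big).
\]
As $G(n)\to0$, we get $\int uh(u)\,du<\infty$, and then $\int_n^\infty(u-n)h(u)\,du\le CG(n)$. For $p>1$, multiplying by $n^{p-2}$ and summing gives $\int u^ph(u)\,du<\infty$.
\end{proof}

\section{Appendix}
\subsection{Moments from the Renewal Sequence}
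The following lemma is classical in nature; compare \cite[Theorem 2]{Bo}.

\begin{lem}\label{ren}
Let $\tau$ take values in $\N$ and have finite mean, and let $(U_n)$ be its renewal sequence. If $p>1$ and $\sum_n(1+n)^{p-2}|U_n-1/\E\tau|<\infty$, then $\E\tau^p<\infty$.
\end{lem}
\begin{proof}
Put $q_k=P(\tau>k)$. From $\sum_{k\le n}q_kU_{n-k}=1$ we get
\[
\sum_{k>n}q_k=\E\tau\sum_{k=0}^nq_k\Big(U_{n-k}-\frac1{\E\tau}\Big).
\]
Let $1<s\le p$. Multiply by $(1+n)^{s-2}\le(1+k)^{(s-2)_+}(1+n-k)^{s-2}$ and sum over $n$. This shows that $\E\tau^s<\infty$ as soon as $\E\tau^{\max(1,s-1)}<\infty$. Finitely many steps reach $s=p$.
\end{proof}

\subsection{Product Functions and Nowhere Dense Sets}
By Steinhaus' theorem, the set $\{(x,y):y-x\in\Gamma\}$ contains no rectangle of positive measure when $\Gamma$ is closed and nowhere dense; see \cite{EO} for such phenomena. We need a version for functions.

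\begin{lem}\label{rect}
Let $\Gamma\subset\R$ be closed and nowhere dense. Let $a,a_0,\dots,a_n\ge0$ be measurable on $\R^{d_1}$, and $b,b_0,\dots,b_n\ge0$ on $\R^{d_2}$. Assume that $a$ and $b$ are bounded and have bounded support. Suppose that $\sum_ka_k(x)b_k(y)\le a(x)b(y)$ for almost every $(x,y)$ such that $y_i-x_j\notin\Gamma$ for all $i,j$. Then $\sum_k\int a_k\int b_k\le\int a\int b$.
\end{lem}
\begin{proof}
Write $x=x'+s\one$ and $y=y'+(s+u)\one$, where $x_1'=y_1'=0$ and $\one=(1,\dots,1)$. For fixed $(x',y')$ put
\[
g(u)=\int a(x'+s\one)\,b(y'+(s+u)\one)\,ds,
\]
and define $g_k$ in the same way from $a_k$ and $b_k$. The function $g$ is continuous, being a convolution of bounded functions with bounded support. Each $g_k$ is an increasing limit of such convolutions, so it is lower semicontinuous. Hence the set $\{\sum_kg_k>g\}$ is open.

For almost every $(x',y')$, this set meets the open dense set $\{u:u+y_i'-x_j'\notin\Gamma\text{ for all }i,j\}$ in a null set. It is therefore empty. Now integrate $\sum_kg_k\le g$ over $u$, $x'$ and $y'$.
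\end{proof}

\end{document}
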